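# Freezing Laws for the 1D Conserved Order Parameter Model with Energy-Conserving Moves

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Large-time laws are proved for zero-temperature Kawasaki dynamics on the linear lattice, with energy-conserving exchanges allowed at any rate $W>0$. For random initial states, the excess density of interfaces decays as $\exp(-{\rm const}\cdot t^{1/3})$, and the constant is found exactly. For the alternating initial state the law is different: the logarithm of the excess density is of order $-\sqrt{t/\ln t}$. The tail of the frozen domain-size distribution and the freezing time of a finite system are obtained in both cases.

**PACS numbers:** 82.20.−w, 05.40.+j

&nbsp;

This work concerns the late stages of phase separation in a 1D binary mixture with nearest-neighbor exchanges at $T=0$. If only energy-lowering exchanges are kept, the kinetics is known exactly, and the interface density relaxes exponentially to a frozen value.$^{1-3}$ That solution has been extended to other initial states, to the Bethe lattice, and to the statistics of the frozen states.$^{4-7}$ It rests on a hierarchy of rate equations which no longer closes once energy-conserving exchanges are admitted. Yet both the Metropolis and the heat-bath rules retain such exchanges at $T=0$.

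The model with energy-conserving moves has been studied by approximations and simulations.$^{4,8,9}$ Cornell, Kaski and Stinchcombe$^{8}$ predicted a stretched-exponential decay, of the kind familiar from diffusion among random static traps.$^{10,11}$ De Smedt, Godrèche and Luck$^{9}$ assumed that domains of length $L$ occur with probability $e^{-L/\xi}$, and deduced the form $\exp[-3(\pi^2Wt/4\xi^2)^{1/3}]$. They expected $\xi$ to depend on $W$, and fitted values from 1.61 to 1.77 for a random state with equal concentrations.

We prove this form and show that $\xi=1/\ln 2\simeq1.44$ for every $W>0$, so the fitted values are preasymptotic. We also show that the exponent $1/3$ fails for the alternating state treated in Refs. 1–2. The law which replaces it has not, to our knowledge, been proposed before. The main difficulty, absent for static traps, is that here the dynamics itself creates and displaces the traps.

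Let us define the model. Each site holds a particle $A$ or $B$. The allowed moves, together with their images under $A\leftrightarrow B$, are the *reaction* and the *hop*,

$$ABAB\to AABB\quad(\text{rate }1),\qquad ABAA\rightleftharpoons AABA\quad(\text{rate }W>0).\tag{1}$$

Let $I(t)$ be the density of interfaces, i.e., of unlike neighbor pairs. Let $F(L)$ be the probability that $L$ given consecutive sites belong to one domain in the final state.

*For independent initial occupations, with $A$-concentration $0<q<1$ and $\lambda=-\ln\max(q,1-q)$,*

$$\lim_{t\to\infty}\frac{\ln[I(t)-I(\infty)]}{t^{1/3}}=-3\left(\frac{\pi^2W\lambda^2}{4}\right)^{1/3},\qquad \lim_{L\to\infty}\frac{\ln F(L)}{L}=-\lambda .\tag{2}$$

*For the alternating initial state, and all large $t$ and $L$,*

$$c\sqrt{\frac t{\ln t}}\le-\ln[I(t)-I(\infty)]\le C\sqrt{\frac t{\ln t}},\qquad \frac{cL^2}{\ln L}\le-\ln F(L)\le\frac{CL^2}{\ln L}.\tag{3}$$

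Here and below, $c$ and $C$ are positive constants which may change from line to line. They may depend on $W$, $q$, and the parameters $b,\delta$ introduced later. We always take $t$ and $L$ large. Averages are written $\langle\cdot\rangle$, the Markov generator is $\mathcal L$, and $\kappa=21(1+W)$.

We mark the bond $x$, between sites $x$ and $x+1$, by 1 if it is an interface and by 0 otherwise. Then (1) reads

$$111\to010,\qquad 110\rightleftharpoons011 .\tag{4}$$

The hops alone form the reconstituting-dimer model of Menon, Barma and Dhar,$^{12}$ whose dimer picture we use. A *run* is a maximal string of 1's, and a *singleton* is a domain of length one. A run of length $n$ contains $n-1$ singletons and $\lfloor n/2\rfloor$ *dimers*. Hops conserve the number of dimers. A reaction removes two interfaces and one or two dimers.

We will pass between the line and a ring. When the moves are generated by Poisson clocks on the bonds, influence spreads at a bounded speed.$^{13}$ Thus, up to time $t$, a window of at most $t$ sites evolves identically on the line and on a ring of $N\ge t^2$ sites with the same initial data around the window, except with probability $e^{-t}$. Unless stated otherwise, $N=2\lceil t^2\rceil$.

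On a ring, the numbers $K$ of dimers and $S$ of singletons obey $S/2\le K\le S$. The number of interfaces lost between times $t$ and $t'$ therefore lies between $S(t)/2-S(t')$ and $2S(t)$. Let $a(t)$ be the singleton density on the line; it will be shown to vanish as $t\to\infty$. Taking $N\to\infty$ and then $t'\to\infty$ gives

$$a(t)/2\le I(t)-I(\infty)\le2a(t).\tag{5}$$

For the time dependence it thus suffices to estimate $a(t)$. We derive the upper bounds first.

Our first task is to limit how long many singletons can coexist. Take integers $\Lambda\ge2$ and $\rho\ge\rho_0(W)$, with $\rho_0$ large, and set

$$R=\rho\Lambda,\qquad\tau=\rho\Lambda^2,\qquad\chi_x=e^{-|x|/R}.$$

Call a singleton *free* if both adjacent domains have length at least 3. Summing over the sites $y$ of singletons, define

$$\Gamma=\Lambda^{-2}\sum_{y\ \rm free}\chi_y+\Lambda^{-1}\sum_{y\ \rm not\ free}\chi_y .$$

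*For every initial configuration on the line,*

$$\Big\langle\exp\Big(c\int_0^\tau\Gamma\,ds\Big)\Big\rangle\le e^{C\rho^2}.\tag{6}$$

To prove this, put $g(1)=\kappa/\Lambda$, $g(2)=g(1)+2/\Lambda$, and $g(\ell+1)-g(\ell)=\max(\Lambda-\ell,0)/\Lambda^2$ for $\ell\ge2$. The increments of $g$ lie in $[0,2/\Lambda]$, and $g$ is constant for $\Lambda\le\ell\le\infty$. Its second differences satisfy

$$g''(2)\le-1/\Lambda,\qquad g''(\ell)=-1/\Lambda^2\ \ (3\le\ell\le\Lambda),\qquad g''(\ell)=0\ \ (\ell>\Lambda).$$

Let $G=\sum_x\chi_xg(\ell_x)$, where $x$ runs over the interfaces and $\ell_x$ is the length of the domain to the right of $x$. Since $g(\ell)\le C\min(\ell,\Lambda)/\Lambda$, we have $0\le G\le C\rho$.

Consider a singleton at $y$, with domains of lengths $\ell$ and $\ell'$ on its left and right. Its right and left hops, when allowed, change $G$ by

$$\Delta_\pm=\chi_{y-1-\ell}[g(\ell\pm1)-g(\ell)]+(\chi_{y-1\pm1}-\chi_{y-1})g(1)+\chi_{y\pm1}g(\ell'\mp1)-\chi_yg(\ell').$$

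The first term vanishes unless $\ell\le\Lambda$, and then $\chi_{y-1-\ell}/\chi_y\in[1/2,2]$. Also $|\chi_{x\pm1}-\chi_x|\le C\chi_x/R$ and $\chi''_x\le C\chi_x/R^2$. Hence $|\Delta_\pm|\le7\chi_y/\Lambda$, and for $\ell,\ell'\ge2$,

$$\Delta_++\Delta_-\le\chi_y\Big[\tfrac12g''(\ell)+g''(\ell')+\frac{C}{\rho\Lambda^2}\Big].\tag{7}$$

If $\min(\ell,\ell')=2$, this is at most $-\chi_y/(4\Lambda)$. For a free singleton it is at most $-\chi_y/(2\Lambda^2)$, plus an extra $\chi_y/\Lambda^2$ if $\ell'>\Lambda$. Singletons with $\ell'>\Lambda$ are more than $\Lambda$ apart, so the extra terms total at most $C\rho/\Lambda^2$.

Each remaining singleton is adjacent to another one and has at most one allowed hop. A reaction of the singletons $y,y+1$ turns the domain lengths $(\ell,1,1,\ell')$ into $(\ell+1,\ell'+1)$. It changes $G$ by an amount between $-C\chi_y/\Lambda$ and $(7-\kappa)\chi_y/\Lambda$. The hops of these two singletons add at most $21W\chi_y/\Lambda$ to $\mathcal LG$. By the choice of $\kappa$, the net contribution is below $-(\chi_y+\chi_{y+1})/\Lambda$.

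Altogether, $\mathcal LG\le-c\Gamma+C\rho/\Lambda^2$. The jumps of $G$ are bounded, and the sum of their squares, weighted by the rates, is at most $C\Gamma$. For a small fixed $\alpha>0$, it follows that

$$\mathcal Le^{\alpha G}\le(-c\Gamma+C\rho/\Lambda^2)\,e^{\alpha G}.$$

So $\exp[\alpha G+\int(c\Gamma-C\rho/\Lambda^2)\,ds]$ is a supermartingale. Together with $0\le G\le C\rho$, this gives (6).

We apply (6) on successive scales. Consider $J$ consecutive time stages with a common $\rho$. In stage $j=0,\dots,J-1$ we use $\Lambda_j=2^j\Lambda_0$ and the corresponding $R_j$, $\Gamma_j$ and duration $\tau_j$. By the Markov property, the integral of $\Gamma$ over all stages obeys (6) with $e^{CJ\rho^2}$ on the right.

Call a quantity $Y(s)$ *slow* if it jumps only at moves and, for a fixed $b$, has the following properties in each stage:

- Only moves of singletons in $[-5R,5R]$ can raise $Y$, each by at most $b/R$.
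- The two hops of a free singleton change $Y$ by amounts of modulus at most $b/R$, whose sum is at most $b/R^2$.
- Between moves, $\tau\,dY/ds$ does not exceed the number of singletons in $[-5R,5R]$.

Since $\rho/R=1/\Lambda$ and $\rho/\tau=1/\Lambda^2$, these properties give $(\partial_s+\mathcal L)e^{\rho Y}\le C\Gamma e^{\rho Y}$. Thus $\exp(\rho Y-C\int\Gamma\,ds)$ is a supermartingale.

If $Y$ rises by $m$, then either this supermartingale grows by the factor $e^{\rho m/2}$, or $C\int\Gamma\,ds\ge\rho m/2$. The maximal inequality and (6) therefore yield

$${\rm Prob}\Big[\sup_sY(s)\ge Y(0)+m\Big]\le2\exp(CJ\rho^2-c\rho m).\tag{8}$$

The same bound holds if $Y$ is slow only up to a stopping time and is stopped there.

We can now prove the central estimate. *Let $0<\delta<1/2$, and let the window $U=\{1,\dots,L\}$ initially contain at least $\delta L$ particles $B$. Then, for any configuration outside $U$,*

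$${\rm Prob}\big[U\text{ contains fewer than two }B\text{'s at some time }s\le L^5\big]\le e^{-cL^2/\ln L}.\tag{9}$$

The idea is to find a $BB$ bond in $U$ at an early time and show that it stays there. Put $m=\delta L/100$, $\rho=\lfloor\varepsilon L/\ln L\rfloor$ and $\Lambda_0=\lceil L/\rho\rceil$, so that $L\le R_0\le2L$. The small constant $\varepsilon$ will be chosen last.

Take a smooth cutoff $0\le h\le1$, supported in $U$ at distance at least $\delta L/8$ from its ends. Let it equal 1 at distances above $\delta L/5$, with $|h'|\le C/L$ and $|h''|\le C/L^2$. Let $Z$ be the sum of $h$ over the $B$ sites, so that $Z(0)\ge50m$. Each move shifts one $B$ by one site, and the two hops of a free singleton change $Z$ in total by plus or minus a second difference of $h$. Hence $-Z$ is slow during stage 0.

Let $\zeta$ be the first time when $[-5R_0,5R_0]$ contains at most $m$ singletons. If $\zeta>\tau_0$, then $\int_0^{\tau_0}\Gamma\,ds\ge e^{-5}\rho m$. By (6) and (8), except with probability $3e^{C\rho^2-c\rho m}$, we have $\zeta\le\tau_0$ and $Z\ge49m$ up to time $\zeta$. At time $\zeta$, some $B$ in the support of $h$ is then not a singleton, and so it belongs to a $BB$ bond.

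Tag this bond, and move the origins of space and time to it. Reactions never affect an existing 0. A dimer hopping across the tagged 0 shifts it by two bonds in the opposite direction, and it remains a $BB$ bond. Let $z(s)$ be its position, stopped when $|z|\ge10m$. Until then, both of its sites lie in $U$.

For $v\ge R_0$, let $K[-v,z]$ be the largest number of disjoint pairs of adjacent 1's among the bonds $-v,\dots,z$. Define

$$Q_v=K[-v,z]-z/2 .$$

Reactions cannot raise $Q_v$. A hop centered on bond $x$ leaves $Q_v$ unchanged unless $-v\in\{x,x+1\}$; this includes hops across the tagged bond, where the changes of the two terms cancel. In the exceptional cases, $Q_v$ changes by at most 1. For a free singleton at $y$, the right hop raises only $Q_{-y}$ and the left hop lowers only $Q_{1-y}$, each by 1. Finally, for $v'>v$, the difference $Q_{v'}-Q_v$ lies between zero and the number of singletons in $[-v',-v]$.

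Let $p_j(v)$ be a tent-shaped probability distribution on $[R_j,2R_j]$, with values at most $C/R_j$ and increments of modulus at most $C/R_j^2$. Restart the stages. During stage $j$, let $Y$ interpolate linearly in time from $\sum_vp_j(v)Q_v$ to $\sum_vp_{j+1}(v)Q_v$. The properties of $Q_v$ show that $Y$ is slow.

Moreover, $Y(0)\le m$ and $Y\ge-z/2$. Thus $z$ can reach $-10m$ only if $Y$ rises by at least $4m$. We apply (8) with $J\le C\ln L$ stages, which cover the time $L^5$, and treat displacements to the right by reflection. The probability in (9) is then at most $C\exp(C\rho^2\ln L-c\rho L)$, with constants independent of $\varepsilon$. Choosing $\varepsilon$ small proves (9).

Next we show that dimers disappear at a definite rate unless they lie deep inside long domains. We work on the ring, with $L=2r+1\le t$, and define

$$\theta=\frac{\pi}{2(r+\kappa)},\qquad f(d)=\sin\big[\theta(\min(d,r)+\kappa)\big],\qquad\gamma=2W(1-\cos\theta).$$

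Then $\gamma=[1+o(1)]\pi^2W/L^2$ and $f(1)\ge8(1+W)\theta$. The increments of $f$ lie in $[0,\theta]$.

A *lone* dimer, i.e., a run of length 2, is given the weight $f(d)$, where $d$ is the length of the shorter adjacent domain. Every dimer in a longer run is given the weight $f(1)$. Let $\Phi$ be the total weight, and $V$ the number of lone dimers with $d\ge r$. We claim that

$$\mathcal L\Phi\le-\gamma\Phi+\gamma V.\tag{10}$$

A lone dimer with $d\ge r$ has the maximal weight 1, so its contribution to $\mathcal L\Phi$ is nonpositive.

For a lone dimer with $d<r$, we bound its weight after any move by $f$ of the new length of the domain which was the shorter one. Its own hops then contribute at most $Wf''(d)=-\gamma f(d)$. Now consider the run at the far end of that domain. If it has length 1, it does not move. If it has length 2, its hops contribute at most $Wf''(d)\le0$. If it is longer, it can lengthen the domain only by reacting at its near end. The gain is then at most $\theta$, and we charge it to that reaction.

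A run of length $n\ge3$ has two hops and $n-2$ reactions. Each of these moves produces at most two lone dimers, both with $d=2$, and so gains at most $2\theta$. Each reaction also loses at least $f(1)$ and carries charges of at most $2\theta$. The run therefore contributes at most

$$4W\theta+(n-2)[4\theta-f(1)]\le-\tfrac12(n-2)f(1)\le-\gamma\lfloor n/2\rfloor f(1).$$

The fully alternating ring, with $N$ reactions and no hops, obeys the same bound. This proves (10).

Call a configuration *$L$-mixed* if each window of $L$ sites contains at least $\delta L$ particles of each species. A dimer counted in $V$ marks a window of $L$ sites with just one particle of some species. We integrate (10), use $\Phi\ge\theta S$ and $\Phi(0)\le N$, and bound $\langle V\rangle$ by (9), transferred to the ring. For an $L$-mixed initial state with $t^{1/5}\le L\le t$, the result is

$$\langle S(t)\rangle/N\le CL\left[e^{-\gamma t}+e^{-cL^2/\ln L}\right].\tag{11}$$

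The alternating state is $L$-mixed with $\delta=1/3$. Taking $L\simeq(t\ln t)^{1/4}$ gives $a(t)\le\exp(-c\sqrt{t/\ln t})$.

In the random state, a given window violates the mixing condition with probability at most $2e^{-\lambda_\delta L}$, where

$$\lambda_\delta=\lambda+\delta\ln\delta+(1-\delta)\ln(1-\delta)$$

is positive for small $\delta$. Let $L_*$ be the least odd $L\ge t^{1/4}$ for which the initial ring is $L$-mixed. Then

$${\rm Prob}[L_*\ge L]\le2Ne^{-\lambda_\delta(L-t^{1/4}-2)},$$

so the event $L_*>t$ is negligible. We apply (11) with $L=L_*$ and average over initial states. The second term in (11) is also negligible on the scale $e^{-Ct^{1/3}}$, and we obtain

$$\ln a(t)\le-\min_{L>0}\left(\lambda_\delta L+\frac{\pi^2Wt}{L^2}\right)+o(t^{1/3})=-3\left(\frac{\pi^2W\lambda_\delta^2\,t}{4}\right)^{1/3}+o(t^{1/3}).\tag{12}$$

Letting $\delta\to0$ gives the constant in (2).

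In both cases $a(t)$ is integrable. Each site therefore changes finitely many times, and the final state exists. A window can end up in one domain only if it is initially unmixed, or suffers the event in (9) for one of the species, or changes after time $L^5$. Hence

$$F(L)\le2e^{-\lambda_\delta L}+2e^{-cL^2/\ln L}+CL\int_{L^5}^\infty a(s)\,ds,\tag{13}$$

where the first term is absent for the alternating state. This completes the upper bounds on $a(t)$ and $F(L)$.

For the lower bounds, we regard the space between two consecutive 0's on the ring as a *box* holding $n\ge0$ interfaces. The box is called odd or even according to $n$. A box with $n\ge2$ sends a dimer to each neighboring box at rate $W$. A box with $n\ge3$ splits into three,

$$n\to(n',1,n''),\qquad n'+n''=n-3,\tag{14}$$

at rate 1 for each choice of $n'$. Dimers in different boxes thus perform independent random walks.

We will use one standard fact about such a walk, which follows from the lowest sine eigenfunction. Started between two boxes a distance $\ell$ apart, it avoids both for a time $t$ with probability at least

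$$\sin(\pi/\ell)\,e^{-\pi^2Wt/\ell^2}.\tag{15}$$

We also need to shield a region from its surroundings. Mark two 0's, which divide the ring into an inner and an outer arc. Suppose that the $M=\lceil\ln^2t\rceil$ outer boxes next to each mark hold one interface each. For the moment, forbid hops across the marks, so that the two arcs evolve independently. *With probability at least $1/2$, no dimer ever enters an outer box adjacent to a mark.*

To see this, put $u=\min(1/W,1/2)$ and $\omega=1/(1+u)$, so that $u\le1-\omega^2$. Fix one mark. Give each outer dimer the weight $\omega^\nu$, where $\nu$ counts the odd outer boxes from that mark up to and including the dimer's own box.

A weight can increase only when a dimer hops out of an odd box, or when its odd box splits. Let this box have $n=2k+1$, with $k\ge1$. In the $k$ splittings with even $n',n''$, one dimer is lost, and $\nu$ drops by 1 for the $0,\dots,k-1$ dimers in the near part. In the other $k-1$ splittings, two dimers are lost, and $\nu$ rises by 2 for the $0,\dots,k-2$ dimers in the far part. The contribution of this box to the drift of the total weight is therefore at most $\omega^\nu$ times

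$$uW+u\frac{k(k-1)}2-(1-\omega^2)\frac{(k-1)(k-2)}2-(3k-2)\le2-2k\le0 .$$

The total weight is thus a supermartingale. It starts at no more than $N\omega^M/2$, and it is at least $\omega$ when a dimer is in the first box. The failure probability for both marks together is at most $N\omega^{M-1}\le1/2$, as claimed.

Consequently, any set of histories of the isolated inner arc in which its two end boxes receive no dimer occurs in the true dynamics with at least half of its probability.

For the random state, prescribe a majority-species domain of $L$ sites with one singleton inserted at its center, and a shield on each side. This pattern has probability at least $e^{-\lambda L-CM}$. By (15),

$$\langle S(t)\rangle\ge\frac cL\exp\left[-\lambda L-CM-\frac{\pi^2Wt}{(L-5)^2}\right].$$

The choice $L\simeq(2\pi^2Wt/\lambda)^{1/3}$ matches (12). With (5), this proves the first relation in (2). Without the singleton, the same pattern gives a permanent domain of length $L$ with probability at least $\frac12e^{-\lambda L-CM}$.

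For the alternating state, the dynamics must build the long domain. An odd box which absorbs a dimer, $3\to(0,1,0)$, gains an empty box on each side. We will therefore steer $L$ dimers into one odd box, drawing them from many length scales so that they seldom obstruct each other. Let $t^{1/5}\le L\le t^{1/3}$, and for $i=1,\dots,L$ put

$$\mu=\frac{10L}{\ln L},\qquad x_i=\lfloor Le^{i/\mu}\rfloor\le L^{1.1},\qquad w_i=\frac{x_i}{4\mu},\qquad\sigma=\lceil\sqrt L\,\rceil .$$

We begin with a prescribed sequence of moves. The first reaction leaves a box with $N-3$ interfaces, which serves as a reservoir. Repeated splittings $(1,1,n-4)$ at its left end build a shield.

Next, make a splitting $(0,1,n-3)$, and bring $\sigma$ dimers in turn from the reservoir to be absorbed in the new odd box. In $O(\sigma^2)$ moves, this produces a block of $\sigma+1$ empty boxes, one odd box, and $\sigma$ empty boxes. Give the odd box of the first block the coordinate 0, and call it the *target*. Build further blocks until they reach the coordinate $2x_L$. After completing each block, bring one dimer to every box $x_i$ in it. Finish with a second shield.

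This takes $O(L^{1.6})$ moves. Each is the next move to occur with probability at least $c/N$. The preparation thus has probability at least $\exp(-CL^{1.6}\ln L)$.

Now restart the time, and keep the coordinates of the boxes to the right of the target fixed. Each absorption moves the target one step to the left, so dimer $i$ is to be absorbed at $1-i$. Until it arrives there, let it follow a random walk $X_i(s)$, with the walks independent. We require

$$|X_i(s)-x_i+s/w_i|\le w_i\qquad\text{for }0\le s\le3x_iw_i=12\mu w_i^2 .\tag{16}$$

This moving corridor carries the walk past $-L$.

Note that $w_i\ge(\ln L)/40$ is large. By the invariance principle,$^{14}$ a walk starting in the middle half of its corridor has probability at least $c$ to stay in the corridor for a time $w_i^2$ and end in the middle half. Hence (16) holds for all $i$ with probability at least $e^{-C\mu L}$.

Since $x_{i+1}-x_i\ge4w_i-1$ and $w_{i+1}/w_i\to1$ uniformly, neighboring corridors start at least $w_i$ apart. They never approach each other, because the inner one moves faster. All speeds are below 1.

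We require each dimer, on first reaching the target, to react within unit time and before hopping again. This has probability at least $c$ per dimer, and the next dimer cannot arrive in the meantime.

We also require that no reaction occur in the other $O(L^{0.6})$ odd inner boxes. Each of them lies in corridor $i$ for a time at most $2w_i^2\le L^{0.2}\ln^2L$. Given the walks, this requirement has probability at least $\exp(-CL^{1.8}\ln^2L)$.

The factor $e^{-C\mu L}$ dominates the product of these probabilities. Thus, with probability at least $e^{-CL^2/\ln L}$, all $L$ dimers are absorbed in order and leave a permanent domain longer than $L$.

In each of these histories there is a first moment, after $L-1$ absorptions, when the last dimer lies strictly between the boxes $1-L$ and 1. We apply the strong Markov property at that moment, and use (15) to keep the dimer there for a further time $t$. Since the number of dimers never increases,

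$$\langle S(t)\rangle\ge\frac cL\exp\left[-\frac{CL^2}{\ln L}-\frac{\pi^2Wt}{L^2}\right].\tag{17}$$

Taking $L\simeq(t\ln t)^{1/4}$ and using (5) completes the first relation in (3).

It remains to transfer the permanent domains to the line. Take $t=L^5$, and let $p$ be the probability found above for such a domain on the ring, for either initial state. The ring is frozen at time $t$ except with probability $\langle S(t)\rangle$. By translation invariance of the bond variables,

$$F(L)\ge\frac{p-\langle S(t)\rangle}{N}-e^{-t}-CL\int_t^\infty a(s)\,ds .$$

The upper bounds already proved make all subtracted terms negligible compared with $p/N$. Together with (13), this completes the proof of (2) and (3).

These laws also fix the freezing time $t_N$ of a ring of $N$ sites. For $N\gg t^2$, we have ${\rm Prob}[t_N>t]\le N[a(t)+e^{-t}]$. Sites $2t^2$ apart evolve independently up to errors $e^{-t}$, so ${\rm Prob}[t_N\le t]\le e^{-cNa(t)/t^2}+Ne^{-t}$. For random initial states, it follows that

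$$\frac{t_N}{(\ln N)^3}\to\frac{4}{27\pi^2W\lambda^2}\quad\text{in probability}.\tag{18}$$

This proves the growth law predicted in Ref. 9 and determines its amplitude. For the alternating state, $t_N$ is instead of order $(\ln N)^2\ln\ln N$.

To conclude, we have determined how the $T=0$ Kawasaki chain freezes when the restriction to energy-lowering moves is removed. In a random state, the long domains which shelter the last singletons are inherited from the initial condition, which is why $\lambda$ does not depend on $W$. In the alternating state they must be assembled, from about $\ln L$ length scales at a cost of order $(L/\ln L)^2$ each in the logarithm of the probability. We have not determined the sharp constants in (3), or the value of $I(\infty)$ for $W>0$.

&nbsp;
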